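\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{The gap between critical points,\\ and sharpness for the orthant model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The orthant model is a random directed graph on $\Z^d$ whose clusters change their geometry at a critical point $p_c(d)$. Holmes and Salisbury proved that $p_c(d)<p_c(d+1)$. We determine the size of this gap: it is of order $d^{-3}$ for all $d\ge2$, and asymptotic to $2/(\ee d^3)$. This follows from a two-term expansion of $1-p_c(d)$, together with an explicit inequality that holds in every dimension. Along the way we prove the conjecture that for every $p>p_c(d)$ the cluster of the origin lies in a cone narrower than a half-space. The shape theorem for the model therefore holds all the way down to $p_c(d)$.
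\end{abstract}

\noindent{\bf Keywords:} percolation, orthant model, random environment, critical point, high dimensions, sharpness.

\medskip
\noindent{\bf MSC2020:} 60K35, 82B43

\tableofcontents

\section{Introduction}
This paper concerns the \emph{orthant} and \emph{half-orthant} models (Examples \ref{exa:o} and \ref{exa:h} below). In both, each site of $\Z^d$ has probability $p$ of allowing only those steps that increase a coordinate. Holmes and Salisbury analysed the planar case in \cite{DRE,DRE2}. In general dimensions they found a phase transition at a point $p_c(d)$ \cite{phase}, and proved a shape theorem for $p$ close to $1$ \cite{shape}. Beekenkamp \cite{Bk} showed that the shape theorem holds above a second critical point $p_c'(d)\ge p_c(d)$. The equality of these two points was conjectured in \cite{Bk,terraces}, and is recorded in \cite{chem} as open for $d\ge3$.

The main theorem of \cite{terraces} is that $p_c(d)<p_c(d+1)$. It is proved by enhancements, and comes with no estimate of the difference. Our main result is that the difference is asymptotic to $2/(\ee d^3)$. We also bound it explicitly from below in every dimension, and prove that $p_c'(d)=p_c(d)$.

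\subsection{Notation and Results}
Fix $d\ge2$ and write $[d]=\{1,\dots,d\}$. The standard basis of $\Z^d$ is $\mc{E}_+=\{e_1,\dots,e_d\}$, and we put $\mc{E}_-=-\mc{E}_+$ and $\mc{E}=\mc{E}_+\cup\mc{E}_-$. Independently, declare each site \emph{closed} with probability $p$ and \emph{open} with probability $q=1-p$. The state of $x$ determines a set $\mc{G}_x\subset\mc{E}$, and we draw an arrow from $x$ to $x+e$ for each $e\in\mc{G}_x$.

\begin{example}[Orthant model]\label{exa:o}
$\mc{G}_x=\mc{E}_+$ if $x$ is closed, and $\mc{G}_x=\mc{E}_-$ if $x$ is open.
\end{example}
\begin{example}[Half-orthant model]\label{exa:h}
$\mc{G}_x=\mc{E}_+$ if $x$ is closed, and $\mc{G}_x=\mc{E}$ if $x$ is open.
\end{example}

Let $\mc{C}_x$ be the set of sites to which there is a directed path from $x$, and let $o$ be the origin. The only earlier result about these models that our proofs use is the following.

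\begin{theorem}[\cite{phase}]\label{thm:phase}
There is a $p_c(d)\in(0,1)$ such that, in the half-orthant model:
\begin{enumerate}[\normalfont(I)]
\item if $p<p_c(d)$ then $\mc{C}_o=\Z^d$ a.s.;
\item if $p\in(p_c(d),1)$ then a.s.\ $\inf\{k\in\Z:x+ke_1\in\mc{C}_o\}$ is finite for every $x$.
\end{enumerate}
Moreover, for $p>0$ the half-orthant cluster of $o$ a.s.\ consists of the sites $x+ke_1$ with $k\ge0$ and $x$ in the orthant cluster of $o$.
\end{theorem}

The two models thus share the critical point $p_c(d)$, and from now on $\mc{C}_x$ refers to the half-orthant model. We write $q_c(d)=1-p_c(d)$. Here is our main result.

\begin{theorem}\label{thm:main}
For the orthant or half-orthant model and any $\eps>0$, as $d\to\infty$,
\begin{equation}\label{expansion}
1-p_c(d)=\frac1{\ee d^2}+\frac5{2\ee d^3}+O(d^{-7/2+\eps}).
\end{equation}
Consequently
\[
p_c(d+1)-p_c(d)=\frac{2}{\ee d^3}+O(d^{-7/2+\eps}).
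\]
\end{theorem}

The next result covers every dimension.

\begin{theorem}\label{thm:alld}
For every $d\ge2$,
\[
p_c(d+1)-p_c(d)\ \ge\ \big(1-p_c(d)\big)\big(1-p_c(d+1)\big)\ \ge\ \frac1{\ee^2d^2(d+1)^2}.
\]
\end{theorem}

Together they give constants $0<c<C<\infty$ such that
\[
c\,d^{-3}\le p_c(d+1)-p_c(d)\le C\,d^{-3}\qquad\text{for all }d\ge2.
\]

Both proofs use our third theorem. Write $x^{[i]}=x\cdot e_i$, $\|x\|=\sum_i|x^{[i]}|$ and $\1=\sum_ie_i$, and call $h(x)=x\cdot\1$ the \emph{height} of $x$. For $\eta\in[0,1]$ let $K_\eta=\{x\in\R^d:h(x)\ge\eta\|x\|\}$. Following \cite{Bk}, set
\[
\tilde p_c(\eta)=\inf\big\{p:\P_p(\mc{C}_o\subset K_\eta-n\1\text{ for some }n\ge0)=1\big\},\qquad p_c'(d)=\lim_{\eta\downarrow0}\tilde p_c(\eta).
\]
Since $K_\eta+e_1\subset K_\eta$, Theorem \ref{thm:phase} shows that these numbers are the same for the two models. Finally let $\tau_p(x)=\P_p(x\in\mc{C}_o)$.

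\begin{theorem}\label{thm:sharp}
Let $d\ge2$.
\begin{enumerate}[\normalfont(i)]
\item For every $p\in(p_c(d),1)$ there are $\eta,c,C>0$ such that $\tau_p(x)\le C\ee^{-c\|x\|}$ for all $x\in\Z^d\setminus K_\eta$. In particular $p_c(d)=\tilde p_c(0)=p_c'(d)$.
\item The function $\eta\mapsto\tilde p_c(\eta)$ is continuous on $[0,1]$.
\end{enumerate}
\end{theorem}

This answers both open problems of \cite{Bk}. Corollaries 1 and 2 of that paper (the shape theorem, and ballisticity of the random walk) assume $p>p_c'(d)$, so they now apply for all $p>p_c(d)$. Also, if $x\ne o$ then at least one of $\pm x$ lies outside $K_\eta$. So (i) implies that $\{x\in\mc{C}_o:o\in\mc{C}_x\}$ is a.s.\ finite for $p>p_c(d)$. The shape theorem and this finiteness, for all $p>p_c(d)$, were posed as open problems in \cite{shape}.

The leading term of \eqref{expansion} can be guessed as follows. From an open site, one step down and $k$ steps up lead to about $qd^{k+1}/k!$ open sites, all $k-1$ units higher. A branching random walk with these offspring descends when $\inf_s\sum_kqd^{k+1}s^{k-1}/k!=\ee qd^2$ exceeds $1$. To subtract the values at $d$ and $d+1$, however, we need a relative error $o(1/d)$. At that precision one must discard paths with a local shortcut. We call the remaining paths \emph{chains}, and count them in Section \ref{sec:chains}. This bounds $q_c(d)$ from below. The matching upper bound is proved in Section \ref{sec:high}, by a second moment argument for chains that cannot be bypassed.

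Theorem \ref{thm:sharp} is proved in Section \ref{sec:cones}. The idea is that once a path has left the explored part of $\mc{C}_o$ for the last time, it can be shifted downwards without meeting any explored site. This produces linearly many pivotal sites. Theorem \ref{thm:alld} is proved in Section \ref{sec:coupling}, by a coupling that needs neither enhancements nor the terraces of \cite{terraces}.

Several ingredients have precedents. Path counting was applied to this model in \cite{DRE,shape}, and to the related model of Lipschitz percolation in \cite{GH,DSW}, where orders of magnitude of critical points in high dimensions are obtained. The second moment method for paths in high dimensions goes back to Kesten and to Cox and Durrett \cite{CD}. Exploration couplings are used to compare critical points in \cite{GS,GPS}. Our shifting inequality plays the role that strict monotonicity of the edge speed plays for planar oriented percolation \cite{Dur}, and is in the spirit of the strict comparison of time constants in \cite{vdBK}.

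\begin{remark}
We do not claim that the error term in \eqref{expansion} is optimal. Nor do we decide whether $\mc{C}_o=\Z^d$ at $p=p_c(d)$, as conjectured in \cite{phase}.
\end{remark}

\section{Chains}\label{sec:chains}
Let $\Z_+=\{0,1,\dots\}$. For $x\in\Z^d$ put $x_+=x+\Z_+^d$ and
\[
u(x)=\sum_{i\in[d]}\max(-x^{[i]},0)=\tfrac12\big(\|x\|-h(x)\big).
\]
The function $u$ is subadditive. We call a step in $\mc{E}_-$ \emph{negative}. Any path from $o$ to $x$ has at least $u(x)$ negative steps.

\begin{definition}[Chain]
A \emph{chain} of length $n$ is a sequence of sites $x_0,\dots,x_n$ such that
\[
x_j-x_{j-1}=v_j-e_{i_j},\qquad 1\le j\le n,
\]
where $i_j\in[d]$, and $v_j\in\Z_+^d$ vanishes on the set of coordinates $F_j=\{i_a:1\le a\le n,\ |a-j|\le1\}$.
\end{definition}

Equivalently, $u(x_j-x_{j-1})=1$ for $1\le j\le n$ and $u(x_j-x_{j-2})=2$ for $2\le j\le n$. A chain determines its $i_j$ and $v_j$, and any block of consecutive sites of a chain is again a chain.

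For $d\ge4$ define
\begin{gather*}
s=\frac1{d-2},\qquad \kappa=s^{-1}(1-s)^{-(d-3)},\\
\mu=d\kappa,\qquad \bar\mu=\big(d-2+2(1-s)^{-2}\big)\kappa .
\end{gather*}
Since $\kappa=(d-2)(1+\frac1{d-3})^{d-3}=\ee(d-\frac52)+O(d^{-1})$, we have
\begin{equation}\label{mu}
\frac1\mu=\frac1{\ee d^2}+\frac5{2\ee d^3}+O(d^{-4}),\qquad 1\le\frac{\bar\mu}\mu=1+O(d^{-2}).
\end{equation}
The following is proved in Section \ref{sec:relation}.

\begin{proposition}\label{prop:lower}
We have $q_c(d)\ge1/(\ee d^2)$ for $d\ge2$, and $q_c(d)\ge1/\bar\mu$ for $d\ge4$.
\end{proposition}

\subsection{Facts about chains}
The two lemmas here are deterministic.

\begin{lemma}\label{lem:count}
Summing over the chains of length $n$ with $x_0=o$, we have
\[
\sum d^{-h(x_n)}\le(\ee d^2)^n\quad(d\ge2),\qquad\quad\sum s^{h(x_n)}\le4\bar\mu^n\quad(d\ge4).
\]
\end{lemma}
\begin{proof}
For the first bound, keep only the constraint that $v_j$ vanishes at $i_j$. Each $j$ then contributes a factor $d^2(1-1/d)^{-(d-1)}\le\ee d^2$.

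For the second, fix $i_1,\dots,i_n$. The sum of $s^{\|v_j\|-1}$ over $v_j$ is $\kappa(1-s)^{-(3-|F_j|)}$. Let $\rho_j=1$ if $i_j$ equals one of its (at most two) immediate predecessors, and $\rho_j=0$ otherwise, with $\rho_{n+1}=0$. Then
\[
3-|F_j|\le\rho_j+\rho_{j+1}+1_{\{j=1\}}+1_{\{j=n\}},
\]
so the product over $j$ is at most $(1-s)^{-2}\kappa^n\prod_j(1-s)^{-2\rho_j}$. Now sum over $i_n,i_{n-1},\dots,i_1$ in turn. Each sum gives a factor of at most $d-2+2(1-s)^{-2}$. Finally $(1-s)^{-2}\le4$.
\end{proof}

\begin{lemma}\label{lem:twopoint}
Suppose that there is a chain of length $n\ge1$ from $x$ to $y$, and write $u=u(y-x)$. Then:
\begin{enumerate}[\normalfont(i)]
\item $u\le n$, and if $n\ge2$ then $n+u\ge4$;
\item there are at most $d^{\,n-u}\,n^{\,n+u+h(y-x)}$ such chains.
\end{enumerate}
\end{lemma}
\begin{proof}
Subadditivity gives $u\le n$. If $n=2$ then $u=2$. If $n=3$ then $v_1,v_2,v_3$ all vanish at $i_2$, so $u\ge1$. This proves (i).

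The word $i_1\cdots i_n$ must contain each letter $i$ at least $x^{[i]}-y^{[i]}$ times. There are at most $n^u$ ways to place these $u$ compulsory letters, and $d^{n-u}$ ways to choose the others. The word determines $\sum_jv_j$, which is a sum of $n+h(y-x)$ elements of $\mc{E}_+$. These can be distributed among $v_1,\dots,v_n$ in at most $n^{n+h(y-x)}$ ways.
\end{proof}

\subsection{Relation with $\mc{C}_o$}\label{sec:relation}
If $x_0,\dots,x_n$ is a chain and $x_0,\dots,x_{n-1}$ are open, then $x_n\in\mc{C}_{x_0}$. Here is a converse.

\begin{lemma}\label{lem:reduce}
If $y\in\mc{C}_o$ then there is a chain $x_0,\dots,x_n$ of distinct sites with $x_0\in o_+$, $x_n=y$, and $x_0,\dots,x_{n-1}$ open.
\end{lemma}
\begin{proof}
Take a path from $o$ to $y$, and list the sites from which it takes a negative step, followed by $y$. This is a sequence with $x_0\in o_+$, $x_n=y$, $x_0,\dots,x_{n-1}$ open, and $u(x_j-x_{j-1})\le1$ for each $j$. Choose a shortest sequence with these properties. Then $u(x_j-x_{j-1})=1$, or else $x_{j-1}$ could be deleted. Likewise $u(x_b-x_a)\ge2$ whenever $b\ge a+2$, or else the sites between could be deleted. So the sequence is a chain, and its sites are distinct.
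\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
If $q\bar\mu<1$ then Lemmas \ref{lem:count} and \ref{lem:reduce} give
\[
\E\sum_{y\in\mc{C}_o}s^{h(y)}\le4(1-s)^{-d}\sum_{n\ge0}(q\bar\mu)^n<\infty.
\]
Thus $\mc{C}_o\ne\Z^d$ a.s., and $q\le q_c(d)$. The other bound follows in the same way, with $1/d$ in place of $s$.
\end{proof}

\section{Cones}\label{sec:cones}
We now prove Theorem \ref{thm:sharp}. The key is the following inequality, proved in Section \ref{sec:shift}. It says that lowering $p$ allows the target of a connection to be lowered by an amount proportional to $u(x)$.

\begin{proposition}\label{prop:shift}
Let $0<p_1<p<1$ and $x\in\Z^d$, and let $Y$ be a Poisson variable with mean $u(x)\log(p/p_1)$. Then for every $k\in\Z_+$,
\[
\tau_{p_1}(x-ke_1)\ge\tau_p(x)\,\P(Y\ge k).
\]
\end{proposition}

For $\eta\in[0,1)$ put $g_\eta(x)=h(x)-\eta\|x\|$. Call the pair $(p,\eta)$ \emph{confining} if $\sup\{\tau_p(x):g_\eta(x)\le-n\}\to0$ as $n\to\infty$. In Section \ref{sec:coarse} we deduce the following.

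\begin{proposition}\label{prop:cone}
Let $0<p_1<p<1$ and $\eta\in[0,1)$, and put $\alpha=(p-p_1)(1-\eta)^2/16$. If $(p_1,\eta)$ is confining, then there are $c,C>0$ such that $\tau_p(x)\le C\ee^{-c\|x\|}$ for all $x\in\Z^d\setminus K_{\eta+\alpha/4}$.
\end{proposition}

By the Borel--Cantelli lemma, the conclusion implies that $\mc{C}_o\setminus K_{\eta+\alpha/4}$ is a.s.\ finite, and hence that $\tilde p_c(\eta+\alpha/4)\le p$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $p_c(d)<p_1<p<1$. By Theorem \ref{thm:phase}(II), $\tau_{p_1}(-n\1)\to0$. The FKG inequality gives $\tau_{p_1}(x+y)\ge\tau_{p_1}(x)\tau_{p_1}(y)$. The $d$ vectors obtained by cyclically permuting the coordinates of $x$ add up to $h(x)\1$, so
\[
\tau_{p_1}(x)^d\le\tau_{p_1}(h(x)\1).
\]
Thus $(p_1,0)$ is confining. Proposition \ref{prop:cone} now gives the bound in (i), and $p_c'(d)\le p$. Since trivially $p_c(d)\le\tilde p_c(0)\le p_c'(d)$, this proves (i).

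For (ii), note that $g_\eta\ge-2dn$ on $K_\eta-n\1$. Therefore $(p_1,\eta)$ is confining whenever $p_1>\tilde p_c(\eta)$, and Proposition \ref{prop:cone} yields
\[
\tilde p_c(\eta)\le\tilde p_c\big(\eta+\delta(1-\eta)^2/64\big)\le\tilde p_c(\eta)+\delta,\qquad 0<\delta<1.
\]
So $\tilde p_c$ is locally Lipschitz on $[0,1)$. Finally, consider the path from $o$ that takes the step $e_1$ at closed sites and $-e_2$ at open sites. It is self-avoiding, so its steps are i.i.d., and $g_\eta$ changes along it at the asymptotic rate $2p-1-\eta$. Hence
\begin{equation}\label{half}
\tilde p_c(\eta)\ge(1+\eta)/2,
\end{equation}
which gives continuity at $\eta=1$.
\end{proof}

\subsection{Shifting paths}\label{sec:shift}
Let $\mc{P}(y)$ be the set of closed pivotal sites for $\{y\in\mc{C}_o\}$. That is, $z\in\mc{P}(y)$ if $y\notin\mc{C}_o$, but opening $z$ would put $y$ in $\mc{C}_o$.

\begin{lemma}\label{lem:pivotal}
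For $p\in(0,1)$ and $x\in\Z^d$,
\[
\E_p|\mc{P}(x-e_1)|\ge u(x)\big(\tau_p(x)-\tau_p(x-e_1)\big).
\]
\end{lemma}
\begin{proof}
Let $S_t$ be the set of sites that can be reached from $o$ using at most $t$ negative steps. Then $S_0=o_+$ and
\[
S_t=S_{t-1}\cup\bigcup\big\{(z-e_i)_+:z\in S_{t-1}\text{ open},\ i\in[d]\big\}.
\]
Each $S_t$ is a subset of $(-t\1)_+$ with $S_t+\Z_+^d=S_t$. By Dickson's lemma such a set has finitely many minimal elements, so $S_t$ has countably many possible values. By induction on the displayed recursion, the event $I=\{S_{t-1}=A,\ S_t=B\}$ depends only on the states of the sites in $A$.

Fix $1\le t\le u(x)$ and a possible value $(A,B)$ of $(S_{t-1},S_t)$. Define the events
\begin{align*}
J&=\{\text{for some $z\in B\setminus A$, a directed path from $z$ to $x$ avoids $A$}\},\\
J'&=\{\text{for some $z\in B\setminus A$, a directed path from $z-e_1$ to $x-e_1$ avoids $A-e_1$}\}.
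\end{align*}
They have the same probability, by translation invariance. Since $A\subset A-e_1$, both depend only on sites outside $A$, and so both are independent of $I$.

We have $o\in A$ and $x\notin A$. On $I\cap\{x\in\mc{C}_o\}$, the part of a path from $o$ to $x$ that follows its last visit to $A$ shows that $J$ occurs. Therefore
\[
\P(I\cap J')=\P(I\cap J)\ge\P(I\cap\{x\in\mc{C}_o\}).
\]
Now suppose that $I\cap J'$ occurs but $x-e_1\notin\mc{C}_o$. The site $z$ given by $J'$ lies in $\mc{C}_o$, and $x-e_1\in\mc{C}_{z-e_1}$. So $z\in\mc{P}(x-e_1)$. Summing over $(A,B)$ we obtain
\[
\P\big(\mc{P}(x-e_1)\cap(S_t\setminus S_{t-1})\ne\varnothing\big)\ge\tau_p(x)-\tau_p(x-e_1).
\]
The sets $S_t\setminus S_{t-1}$ are disjoint, so summing over $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shift}]
Put $n=u(x)$, and $f_k(t)=\tau_{p\ee^{-t}}(x-ke_1)$ for $t\ge0$. This is nondecreasing in $t$ and nonincreasing in $k$. For monotone events depending on infinitely many sites, Russo's formula remains valid as a lower bound on the derivative \cite[Section 2.4]{Gbook}. Since $u(x-(k-1)e_1)\ge n$, Lemma \ref{lem:pivotal} shows that for $k\ge1$ and almost every $t$,
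\[
f_k'(t)\ge\E_{p\ee^{-t}}|\mc{P}(x-ke_1)|\ge n\big(f_{k-1}(t)-f_k(t)\big).
\]
The function $\ee^{nt}f_k(t)$ is nonnegative and nondecreasing, so it dominates the integral of its derivative. Thus
\[
f_k(t)\ge\int_0^tn\ee^{-n(t-t')}f_{k-1}(t')\,dt'.
\]
Starting from $f_0(t)\ge\tau_p(x)$, induction shows that $f_k(t)$ is at least $\tau_p(x)$ times the probability that a Poisson process of rate $n$ has $k$ or more points in $[0,t]$. Take $t=\log(p/p_1)$.
\end{proof}

\subsection{Coarse graining}\label{sec:coarse}
\begin{proof}[Proof of Proposition \ref{prop:cone}]
Write $g=g_\eta$ and $\delta=p-p_1\le\log(p/p_1)$. Note that
\[
g(x+y)\ge g(x)+g(y),\quad |g(x)-g(y)|\le2\|x-y\|,\quad g(x-e_1)\le g(x)-(1-\eta).
\]

\noindent{\bf Decay without a rate:}
Suppose that $g(x)\le\alpha\|x\|$. Then $u(x)\ge(1-\eta-\alpha)\|x\|/2\ge(1-\eta)\|x\|/4$. With $k=\lfloor\delta u(x)/2\rfloor$ it follows that $g(x-ke_1)\le1-\alpha\|x\|$. As $\|x\|\to\infty$ we therefore have $\tau_{p_1}(x-ke_1)\to0$, while $\P(Y\ge k)\to1$ in Proposition \ref{prop:shift}. Hence
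\begin{equation}\label{soft}
\sup\{\tau_p(x):\|x\|\ge n,\ g(x)\le\alpha\|x\|\}\to0\qquad\text{as }n\to\infty.
\end{equation}

\noindent{\bf Bad cubes:}
Let $M=\lceil12d/\alpha\rceil$ and $C_0=(2M+1)^d$, and define $\beta\in(0,1)$ by $2C_0\beta^{\alpha/12}=1/2$. Tile $\Z^d$ by the cubes $mz+\{0,\dots,m-1\}^d$, $z\in\Z^d$, and put $L=Mm$. At most $C_0$ cubes come within distance $L$ of a given cube. Call a pair $(y,z)$ \emph{low} if $\|z-y\|=L$ and $g(z-y)\le\alpha L/2$. Call a cube $Q$ \emph{bad} if there is a low pair $(y,z)$ with $y\in Q$ and $z\in\mc{C}_y$.

Given such a pair, let $Q'$ be the cube containing $z$. The lowest corner of $Q$ is connected through $y$ and $z$ to the highest corner of $Q'$. The displacement $x$ between these corners is within distance $2dm$ of $z-y$, so
\[
g(x)\le\alpha L/2+4dm\le\alpha(L-2dm)\le\alpha\|x\|.
\]
By \eqref{soft} and a union bound over $Q'$, we may fix $m$ so large that $\P_p(Q\text{ is bad})\le\beta$.

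\medskip
\noindent{\bf Exponential decay:}
Suppose that $x\in\mc{C}_o\setminus K_{\eta+\alpha/4}$, and take a self-avoiding directed path from $o$ to $x$. Let $y_0=o$, and let $y_j$ be the first site on the path after $y_{j-1}$ at distance $L$ from $y_{j-1}$. This stops at some $y_n$ with $\|x-y_n\|<L$, and then $\|x\|\le(n+1)L$. If $b$ of the pairs $(y_{j-1},y_j)$ are low, then
\[
\alpha(n+1)L/4\ge g(x)\ge(n-b)\alpha L/2-2bL-2L,
\]
so $b\ge\alpha n/12-1$.

Each low pair makes the cube of $y_{j-1}$ bad. These events occur disjointly, because a step uses only the state of the site that it leaves. There are at most $C_0^n$ choices for the cubes of the $y_j$, and $2^n$ for the set of low pairs. The BK inequality \cite[Section 2.3]{Gbook} now gives
\[
\tau_p(x)\le\sum_{n\ge\|x\|/L-1}(2C_0)^n\beta^{\alpha n/12-1}\le4\beta^{-1}2^{-\|x\|/L}.\qedhere
\]
\end{proof}

\section{Adding a dimension}\label{sec:coupling}
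The extra coordinate of $\Z^{d+1}$ lets us step over a closed site, at the price of moving up one level. We recover the lost levels by descending through runs of open sites, and balance the two effects.

\begin{proof}[Proof of Theorem \ref{thm:alld}]
Consider the model on $\Z^{d+1}=\Z^d\times\Z$, with parameters satisfying
\begin{equation}\label{qcond}
q\le p^2\qquad\text{and}\qquad q/p>q_c(d).
\end{equation}
Give each $y\in\Z^d$ an independent coin with success probability $q/p^2$. To \emph{inspect $y$ at level $t$} is to give it a label and a mark $\Delta_y$, as follows.
\begin{itemize}
\item If $(y,t)$ is open, label $y$ open. Set $\Delta_y=-m$, where $m\ge0$ is the largest integer such that $(y,t),\dots,(y,t-m)$ are all open.
\item If $(y,t)$ is closed, $(y,t+1)$ is open and the coin succeeds, label $y$ open and set $\Delta_y=1$.
\item Otherwise label $y$ closed and set $\Delta_y=0$.
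\end{itemize}
The law of the outcome does not depend on $t$. The label is open with probability $q+q^2/p=q/p$. The mark has finite variance, and its mean is $q^2/p-\sum_{m\ge1}q^{m+1}=0$. From $(y,t)$ one can reach $(y+e,t+\Delta_y)$ for every step $e$ of $\Z^d$ that the label of $y$ allows.

Run a breadth-first search of $\Z^d$, starting from $o$ with level $t(o)=0$. When $y$ comes to the front of the queue, inspect it at level $t(y)$. Then append to the queue each site $y+e$ not seen before for which the label of $y$ allows $e$, and give it level $t(y)+\Delta_y$. By induction, $(y,t(y))\in\mc{C}_o$ for each $y$ that is found.

Each column $\{y\}\times\Z$ is inspected at most once, at a level determined by earlier inspections. So the search has the same law as one in which i.i.d.\ pairs (label, mark) are assigned to the sites of $\Z^d$ in advance. As $q/p>q_c(d)$, it a.s.\ finds every site. The search tree depends only on the labels. Given the labels, $t(y)$ is the sum of the marks of the open-labelled strict ancestors of $y$, and these marks are i.i.d.\ with mean zero and finite variance. Such a sum is nonpositive with positive probability, and by the central limit theorem this probability is bounded below by some $c>0$, whatever the number of terms.

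If $t(y)\le0$ then $(y,0)\in\mc{C}_o$. Hence $\P(-ne_1\in\mc{C}_o)\ge c$ for all $n$, and Theorem \ref{thm:phase}(II) shows that $q\ge q_c(d+1)$.

By Theorem \ref{thm:sharp}(i) and \eqref{half} we have $q_c(d)\le1/2$, so $q_*:=q_c(d)/(1+q_c(d))\le1/3$. Thus \eqref{qcond} holds for all $q$ slightly larger than $q_*$, and we conclude that $q_c(d+1)\le q_*$. This rearranges to the first inequality of the theorem. The second follows from Proposition \ref{prop:lower}.
\end{proof}

\section{High dimensions}\label{sec:high}
Fix $\eps\in(0,1/20)$. Throughout this section $d$ is sufficiently large in terms of $\eps$, and implied constants may depend on $\eps$. Set
\begin{gather*}
T=\lfloor d^{2-5\eps}\rfloor,\qquad D=\lceil d^{1/2+2\eps}\rceil,\qquad q=d^{D/T}/\mu,\\
\ell=\lfloor d^{1-2\eps}\rfloor,\qquad W=\sqrt T\log d,\qquad w=\lceil d^{1/2}\rceil,\qquad r=\lceil10/\eps\rceil.
\end{gather*}
We will look for chains of length $T$ that descend by $D$. Note that $D=o(\sqrt T)$ and $W=o(\ell)$. By \eqref{mu},
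\begin{equation}\label{qfacts}
q\le d^{-2},\qquad 1/q=O(d^2),\qquad 1\le(q\bar\mu)^T\le2d^D.
\end{equation}
Let $R$ be the tube $\{x\in\Z^d:|x^{[i]}|<w\text{ for all }i\le r\}$.

\begin{proposition}\label{prop:tube}
With this $q$, the probability that $R$ contains a chain of open sites from $o$ to a site of height $-D$ is at least $d^{-8}$.
\end{proposition}

We first show how this gives the main result.

\begin{proof}[Proof of Theorem \ref{thm:main} (assuming Proposition \ref{prop:tube})]
Let $N=\lceil d^\eps\rceil$. Starting from $o$, we move through $\mc{C}_o$ in rounds. Suppose that a round begins at $x$, and consider the $N^r\ge d^{10}$ sites
\[
x+w\sum_{i\le r}(2a_i-1)e_i,\qquad a_1,\dots,a_r\in\{1,\dots,N\}.
\]
They belong to $x_+$. The translates of $R$ by these sites are disjoint, and lie in the slab $\{y:x^{[1]}<y^{[1]}<x^{[1]}+2Nw\}$. Call the round successful if the translated event of Proposition \ref{prop:tube} occurs for one of them. In that case move to the end of such a chain, chosen by a fixed rule. Otherwise stay at $x$. In either case, finish the round by taking $e_1$ steps until the first coordinate is $x^{[1]}+2Nw$.

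Different rounds examine disjoint slabs, so they succeed independently, each with probability at least $1-(1-d^{-8})^{d^{10}}\ge1/2$. A round changes the height by at most $2(r+1)Nw-D\,1_{\{\text{success}\}}$, and $Nw=o(D)$. By the law of large numbers, $h$ is a.s.\ unbounded below on $\mc{C}_o$. By Theorem \ref{thm:sharp}(i) this forces $1-q\le p_c(d)$. Together with Proposition \ref{prop:lower} we have
\[
\frac1{\bar\mu}\le q_c(d)\le\frac{d^{D/T}}\mu=\frac{1+O(d^{-3/2+7\eps}\log d)}{\mu}.
\]
Since $\eps$ can be taken arbitrarily small, \eqref{mu} gives \eqref{expansion}. Subtracting the expansions for $d$ and $d+1$ gives the formula for the gap.
\end{proof}

To prove Proposition \ref{prop:tube} we build a random chain, choosing its heights in Section \ref{sec:heights} and its directions in Section \ref{sec:random}. Its law supplies the weights for the second moment argument of Section \ref{sec:bypass}.

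\subsection{Heights}\label{sec:heights}
Let $k_1,\dots,k_T$ be i.i.d., with the negative binomial law
\begin{equation}\label{negbin}
\P(k_1=k)=\binom{k+d-4}{k}s^k(1-s)^{d-3}=\binom{k+d-4}{k}\frac{s^{k-1}}\kappa,\qquad k\in\Z_+.
\end{equation}
The binomial coefficient is the number of vectors of norm $k$ in $\Z_+^{d-3}$. We have $\E k_1=1$, and $\E z^{k_1}=\big(\frac{1-s}{1-sz}\big)^{d-3}\to\ee^{z-1}$ as $d\to\infty$, for each fixed $z>0$.

Put $H_j=\sum_{a\le j}(k_a-1)$, and let $G$ be the event that:
\begin{enumerate}
\item[(G1)] $H_T=-D$, and $H_j\ge-jD/T$ for all $j\le T$;
\item[(G2)] $|H_j|\le W$ for all $j\le T$;
\item[(G3)] $n^{H_{a+n}-H_a}\le d^{\eps n}$ whenever $0\le a<a+n\le T$.
\end{enumerate}
Taking $n=2$ in (G3) shows that on $G$ every $k_j$ is at most $\log d$.

\begin{lemma}\label{lem:G}
$\P(G)\ge d^{-3}$.
\end{lemma}
\begin{proof}
The sum of the $k_j$ is again negative binomial, which gives
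\[
\P(H_T=-D)=\frac{T(d-3)}{T(d-2)-D}\,\P\big(\mathrm{Bin}(T(d-2)-D,s)=T-D\big).
\]
This binomial law has mean $T-sD$ and variance $(1+o(1))T$. As $D=o(\sqrt T)$, Stirling's formula shows that $\P(H_T=-D)\sim(2\pi T)^{-1/2}$. If $H_T=-D$, then the cyclic shift of $(k_j)$ that starts just after a minimiser of $H_j+jD/T$ satisfies (G1). So (G1) has probability at least $T^{-1}\P(H_T=-D)\ge2d^{-3}$.

It remains to show that (G2) and (G3) fail with probability $O(d^{-4})$. Since $T\le d^2$, it is enough that each individual inequality in them fails with probability $O(d^{-8})$. The variables $k_j-1$ are centred, and each of their exponential moments stays bounded as $d\to\infty$. So Chernoff's bound gives an absolute $c>0$ with
\[
\P(|H_n|\ge t)\le2\exp\big(-c\min(t,t^2/n)\big).
\]
With $t=W$ this deals with (G2). In (G3) the case $n=1$ is trivial. For $n\ge2$ take $t=\eps n\log d/\log n\ge\eps n/2$. The bound is then at most $2d^{-c\eps^2n/(2\log n)}$, which suffices for $n\ge n_0(\eps)$. For $n<n_0(\eps)$, Markov's inequality gives $\P(n^{H_n}>d^{\eps n})\le d^{-8}\,\E n^{8H_n/\eps}=O(d^{-8})$.
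\end{proof}

\subsection{Random chains}\label{sec:random}
Sample $(k_j)$ conditioned on $G$. Independently, sample $i_1,\dots,i_T$ i.i.d.\ uniformly from $[d]$. Given all these, choose the $v_j$ independently, with $v_j$ uniform among the vectors in $\Z_+^d$ of norm $k_j$ that vanish on $F_j$. Let $\nu$ be the law of the resulting chain $X_0=o,X_1,\dots,X_T$. Note that $h(X_j)=H_j$.

\begin{lemma}\label{lem:prefix}
For $0\le j\le T$ and any $x_0,\dots,x_j$, we have $\nu(X_0=x_0,\dots,X_j=x_j)\le d^3q^j$.
\end{lemma}
\begin{proof}
The event determines $k_a$, $i_a$ and $v_a$ for $a\le j$. Each $v_a$ is chosen from at least $\binom{k_a+d-4}{k_a}$ vectors. By Lemma \ref{lem:G} and \eqref{negbin}, the probability is at most $d^3\mu^{-j}s^{h(x_j)}$. By (G1) it is zero unless $h(x_j)\ge-jD/T$, and in that case $s^{h(x_j)}\le d^{jD/T}$.
\end{proof}

\begin{definition}[Good chain]
A chain $x_0,\dots,x_T$ in the support of $\nu$ is \emph{good} if:
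\begin{enumerate}[(a)]
\item $u(x_b-x_a)\ge2$ whenever $b-a\ge2$;
\item $u(x_b-x_a)>r$ whenever $b-a\ge2r$;
\item all its sites lie in $R$.
\end{enumerate}
We write $\Gamma$ for the set of good chains. By (a), the sites of a good chain are distinct.
\end{definition}

\begin{lemma}\label{lem:good}
$\nu(\Gamma)\to1$ as $d\to\infty$.
\end{lemma}
\begin{proof}
Condition throughout on a sequence $(k_j)$ that satisfies $G$.

Suppose that we also condition on all the $v_a$, and on all the $i_a$ with $a\ne j$. A value of $i_j$ is possible only if $v_{j-1},v_j,v_{j+1}$ vanish there. Among the possible values, those that differ from $i_{j\pm1}$ and $i_{j\pm2}$ all have the largest conditional probability. This is because they make $F_{j-1},F_j,F_{j+1}$ as large as possible, and so leave the fewest choices for the $v$'s. There are at least $d-3\log d-4\ge d/2$ such values. So no value has conditional probability above $2/d$. Applying this repeatedly, we find that for any set $I$ of indices and any $A\subset[d]$, given $(v_j)_{j\le T}$ and $(i_j)_{j\notin I}$,
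\begin{equation}\label{letters}
\P(i_j\in A\text{ for at least $m$ indices }j\in I)\le\binom{|I|}{m}\Big(\frac{2|A|}d\Big)^m.
\end{equation}

For (b), let $I=\{a+1,\dots,a+2r\}$ and $z=X_b-X_a+\sum_{j\in I}e_{i_j}$. Then $z$ is determined by $(v_j)_{j\le T}$ and $(i_j)_{j\notin I}$. Let $A$ be the set of coordinates at which $z$ is positive. Each $j\in I$ with $i_j\notin A$ contributes $1$ to $u(X_b-X_a)$. So if $u(X_b-X_a)\le r$, then $i_j\in A$ for at least $r$ indices $j\in I$. In that case also $u(z)\le r$, whence
\[
|A|\le h(z)+u(z)\le2W+3r\le\ell.
\]
By \eqref{letters} this has probability at most $4^r(2\ell/d)^r=O(d^{-20})$. There are at most $d^4$ pairs $(a,b)$, so (b) fails with probability $o(1)$.

In view of (b) and the definition of a chain, (a) need only be checked for $3\le b-a<2r$. Let $I=\{a+1,\dots,b\}$, and let $A$ be the support of $\sum_{j\in I}v_j$, so that $|A|\le2r\log d$. If $u(X_b-X_a)\le1$ then $i_j\in A$ for at least two $j\in I$. By \eqref{letters}, the total probability over all such pairs is $O(Td^{-2}\log^2d)=o(1)$.

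For (c), fix $i\le r$. By symmetry among the coordinates, $X_j^{[i]}-X_{j-1}^{[i]}$ has mean $(k_j-1)/d$ and second moment at most $(1+k_j^2)/d$. These increments are independent as $j$ runs over a residue class modulo $3$. Kolmogorov's maximal inequality, applied to each class, gives
\[
\P\Big(\max_{j\le T}\big|X_j^{[i]}-H_j/d\big|\ge w/2\Big)=O\Big(\frac{T\log^2d}{dw^2}\Big)=o(1).
\]
Since $|H_j|/d\le W/d\le1$, the proof is complete.
\end{proof}

\subsection{Bypasses}\label{sec:bypass}
A \emph{piece} is a block of consecutive sites of some good chain. A \emph{bypass} of $\gamma=(x_0,\dots,x_T)\in\Gamma$ is a piece of length $n\ge2$ that runs from $x_a$ to $x_b$ for some $a<b$, and whose $n-1$ interior sites are not on $\gamma$. The bypass is \emph{open} if those interior sites are open.

\begin{lemma}\label{lem:bypass}
Uniformly over $\gamma\in\Gamma$, the probability that $\gamma$ has an open bypass is $O(d^{-\eps})$.
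\end{lemma}
\begin{proof}
Let $B_n(x,y)$ be $q^n$ times the number of pieces of length $n$ from $x$ to $y$. The probability in question is at most
\begin{equation}\label{bypasssum}
\frac1q\sum_{a<b}\ \sum_{n=2}^TB_n(x_a,x_b).
\end{equation}
By Lemma \ref{lem:twopoint}(ii), (G3) and \eqref{qfacts},
\begin{equation}\label{Bn}
B_n(x,y)\le(n/d)^{n+u(y-x)}d^{\eps n}.
\end{equation}
In particular $B_n(x,y)\le d^{-\eps n}$ for $n\le\ell$. We split \eqref{bypasssum} into three ranges.

\medskip
\noindent{\bf Case I: $2\le n\le r$.}
By Lemma \ref{lem:twopoint}(i), a nonzero term has $u(x_b-x_a)\le r$ and $n+u(x_b-x_a)\ge4$. The first inequality and property (b) leave at most $2rT$ pairs $(a,b)$. The second and \eqref{Bn} give $B_n(x_a,x_b)=O(d^{-4+4\eps})$. The contribution is $O(d^2\,T\,d^{-4+4\eps})=O(d^{-\eps})$.

\medskip
\noindent{\bf Case II: $r<n\le\ell$.}
The contribution is at most $q^{-1}T^2\sum_{n>r}d^{-\eps n}=O(d^{-4})$.

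\medskip
\noindent{\bf Case III: $\ell<n\le T$.}
By (G2), the first $n-\ell$ increments of the piece form a chain that gains at most $2W$ in height. By Lemma \ref{lem:count} there are at most $4d^{2W}\bar\mu^{n-\ell}$ such chains from $x_a$. Apply \eqref{Bn} to the last $\ell$ increments, and use \eqref{qfacts}, to get
\[
B_n(x_a,x_b)\le8d^{2W+D-\eps\ell}.
\]
Since $2W+D=o(\ell)$, this range contributes less than any power of $d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tube}]
Call $\gamma\in\Gamma$ \emph{clean} if all its $T+1$ sites are open and it has no open bypass. Let
\[
Z=\sum_{\gamma\in\Gamma}\nu(\gamma)\,q^{-T-1}\,1_{\{\gamma\text{ is clean}\}}.
\]
The two requirements for being clean concern disjoint sets of sites. So Lemmas \ref{lem:good} and \ref{lem:bypass} show that $\E Z\to1$.

Let $\gamma=(x_a)$ and $\gamma'=(x'_a)$ both be clean, and let $x_0,\dots,x_j$ be their longest common initial segment. We claim that they share no other site. Otherwise, let $m>j$ be the first index for which $x'_m$ lies on $\gamma$, say $x'_m=x_b$. Then $b>j$, since the sites of $\gamma'$ are distinct. If $m\ge j+2$ then $x'_j,\dots,x'_m$ is an open bypass of $\gamma$, which is impossible. If $m=j+1$ then $u(x_b-x_j)=1$, so $b=j+1$ by property (a). This contradicts the choice of $j$, and proves the claim.

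A pair of chains that can both be clean thus covers $2(T+1)-(j+1)$ sites. By Lemma \ref{lem:prefix}, two independent samples from $\nu$ agree up to index $j$ with probability at most $d^3q^j$. Therefore
\[
\E Z^2\le\sum_{j=0}^Tq^{-j-1}\,d^3q^j=\frac{(T+1)d^3}q=O(d^7).
\]
It follows that $\P(Z>0)\ge(\E Z)^2/\E Z^2\ge d^{-8}$. A clean chain consists of open sites, lies in $R$, and runs from $o$ to height $-D$, as required.
\end{proof}

\end{document}
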